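# The hidden kernel problem for powers of an arbitrary finite algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moore and Walenczyk classified the hidden kernel problem on $A^n$ for two-element algebras $A$. We classify it for every finite algebra. The quantum query complexity is $\Theta(\log n)$, $\Theta(n)$ or $2^{\Theta(n)}$. The randomized query complexity is $\Theta(n)$ in the first case and $2^{\Theta(n)}$ in the others. A finite test determines the case. We also prove their conjecture that a cube term gives a polynomial-time quantum algorithm, and determine exactly which finite algebras admit a superpolynomial quantum speedup in time.

## 1. Introduction

Fix a finite algebra $A$ with $q\ge2$ elements. In the *hidden kernel problem* $\mathrm{HKP}(A^n)$ we are given an oracle $f:A^n\to\{0,1\}^\ell$ whose kernel
$$\theta=\{(x,y):f(x)=f(y)\}$$
is a congruence of $A^n$, and we must determine $\theta$. Here $2^\ell\ge q^n$ and $\ell$ is polynomial in $n$. The values of $f$ are arbitrary labels, and no operations on them are supplied.

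Our algorithms output pairs generating $\theta$. Our lower bounds allow any output that identifies $\theta$. Write $R(n)$ and $Q(n)$ for the randomized and quantum query complexities with error $1/3$. Implied constants may depend on $A$.

### Previous results

Moore and Walenczyk [MW] introduced the problem and used Post's lattice to classify the case $q=2$:

- the congruence distributive cases have classical polynomial-time algorithms;
- the affine cases, which include Simon's problem [Si], have quantum but not classical polynomial-time algorithms;
- the semilattice and unary cases have neither.

They also gave a classical algorithm for congruence distributive products of simple algebras. They asked what happens for arbitrary finite algebras, and conjectured that $\mathrm{HKP}(A^n)$ has an efficient quantum algorithm whenever $A$ has a cube term.

Groups, rings and modules are covered by algorithms for the normal and abelian hidden subgroup problems (HSP) [HRT, Ki]. An $\Omega(n)$ quantum lower bound is known for Simon's problem [KNP]. For a fixed finite group $G$, the HSP in $G^n$ takes quantum polynomial time if $G$ is solvable [FIMSS]. For general $G$, Alagic, Moore and Russell [AMR] obtained time $2^{O(\sqrt{n\log n})}$ for certain hidden subgroups of order two.

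I know of no earlier classification for $q>2$, and no earlier proof of the conjecture.

### New results

Call $A$ **shifting** if, for all $k,m\ge1$, every congruence $\theta$ of $A^k\times A^m$ satisfies
$$(a,c)\mathrel\theta(b,c)\quad\Longrightarrow\quad(a,d)\mathrel\theta(b,d)\ \text{ for all }d\in A^m.$$
This is the conclusion of Gumm's Shifting Lemma [Gu], required only for projection kernels of finite powers of $A$. Product congruences $\alpha_1\times\dots\times\alpha_n$, studied in [FH], always satisfy it.

**Theorem 1.** Every finite algebra with at least two elements has exactly one of the following types.

| Type | Condition | $R(n)$ | $Q(n)$ |
|---|---|---|---|
| I | every congruence of every $A^n$ is a product congruence | $\Theta(n)$ | $\Theta(\log n)$ |
| II | shifting, but not of type I | $2^{\Theta(n)}$ | $\Theta(n)$ |
| III | not shifting | $2^{\Theta(n)}$ | $2^{\Theta(n)}$ |

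The type is determined by computing two principal congruences of $A^{2q^2}$. In type III, the exponential lower bound holds even for deciding whether $\theta$ equals one specified congruence.

A *cube term* is a term $t(x_1,\dots,x_r)$ such that for each $j$ there is an identity $t(\bar p)=x$ with $\bar p\in\{x,y\}^r$ and $p_j=y$. A *Taylor term* satisfies $t(x,\dots,x)=x$ and, for each $j$, an identity $t(\bar p)=t(\bar p')$ with $\bar p,\bar p'\in\{x,y\}^r$, $p_j=x$ and $p'_j=y$. Every cube term is a Taylor term.

**Theorem 2.**

**(a)** In type I, $\mathrm{HKP}(A^n)$ takes deterministic polynomial time. In type II, it takes quantum time $2^{O(\sqrt{n\log n})}$.

**(b)** If $A$ is shifting and has a Taylor term, there is a polynomial-time quantum algorithm using $O(n)$ queries. This includes every finite algebra with a cube term, proving the Moore–Walenczyk conjecture. It also includes every finite algebra in a congruence modular variety.

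**(c)** If $A$ is shifting and $q<120$, there is a polynomial-time quantum algorithm.

**(d)** For every finite group $G$ there is a shifting algebra $A_G$ with $2|G|$ elements such that the HSP in $G^n$ reduces to $\mathrm{HKP}(A_G^n)$. All shifting algebras have polynomial-time quantum algorithms if and only if the HSP in $G^n$ has one for every fixed $G$.

Thus a superpolynomial quantum speedup in time occurs exactly in type II. The three-way polynomial-time classification of [MW] extends to all finite algebras with a Taylor term, and to all algebras with fewer than 120 elements.

I do not prove polynomial time for every algebra of type II. By (d), doing so at 120 elements would already solve the HSP in powers of the alternating group of degree five, which to my knowledge is open.

### Quoted results

**(F1)** (Mal'cev.) The congruence $\mathrm{Cg}(a,b)$ generated by $(a,b)$ is the equivalence relation generated by the pairs $(t(a,\bar e),t(b,\bar e))$, where $t$ is a term and $\bar e$ is a tuple of elements.

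**(F2)** The HSP in an explicitly given finite abelian group $G$ takes quantum polynomial time and $O(\log|G|)$ queries [Ki].

**(F3)** The HSP in any finite group $G$ can be solved with $O(\log|G|)$ quantum queries [EHK].

**(F4)** The HSP takes quantum polynomial time in solvable groups of bounded exponent and bounded derived length [FIMSS].

**(F5)** For a $T$-query quantum algorithm run on $f$, let $w(z)$ be the sum, over all queries, of the squared amplitude on the input $z$. Then $\sum_zw(z)\le T$, and changing $f$ on a set $S$ changes the final state by at most $2\sqrt{T\,w(S)}$ in norm [BBBV].

**(F6)** A congruence modular variety has a Taylor term [Ta]. It also satisfies the Shifting Lemma [Gu]: for congruences with $\alpha\cap\beta\subseteq\theta$, the relations $x\,\alpha\,y$, $x'\alpha\,y'$, $x\,\beta\,x'$, $y\,\beta\,y'$ and $x\,\theta\,y$ imply $x'\theta\,y'$.

## 2. A finite criterion for shifting

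Let $\mathcal K$ be the class of homomorphic images of finite powers of $A$. It is closed under finite products.

Call $c,d\in A^m$ *independent* if every element of $A^2$ occurs among the pairs $(c_i,d_i)$. Put $F=A^{q^2}$ and fix independent $u,v\in F$. For any $B\in\mathcal K$ and $a,b\in B$,
$$\text{there is a homomorphism }F\to B\text{ with }u\mapsto a,\ v\mapsto b.\tag{1}$$
For $B=A^k$, select suitable coordinates of $F$, with repetition. In general, compose with a surjection $A^k\to B$.

Call a term $t(x,\bar z)$ **transitive** if the equation $t(a,\bar z)=b$ is solvable in $A$ for all $a,b\in A$. The same then holds in every member of $\mathcal K$. For $a,b\in B\in\mathcal K$, let $E(a,b)$ be the equivalence relation on $B$ generated by the pairs
$$\big(t(a,\bar e),\,t(b,\bar e)\big),\qquad t\text{ transitive},\quad \bar e\text{ a tuple from }B.$$

For $c\in A^m$, consider the congruence
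$$\Theta_c=\mathrm{Cg}\big((u,c),(v,c)\big)\quad\text{of }F\times A^m.$$
It relates only elements with equal second components. Any congruence $\Theta$ with this property is described by its *fibres*
$$\Theta[d]=\{(x,y)\in F^2:(x,d)\mathrel\Theta(y,d)\}.$$
Joins of such congruences are computed fibre by fibre.

**Lemma 3.** If $c,d$ are independent, then $\Theta_c[d]=E(u,v)$.

*Proof.* By (F1), $\Theta_c[d]$ is generated by the pairs $(t(u,\bar e),t(v,\bar e))$ for those terms $t$ for which $t(c,\bar z)=d$ is solvable in $A^m$. Solvability is checked coordinatewise. By independence, it is equivalent to transitivity of $t$. ∎

**Lemma 4.** The following are equivalent.

1. $A$ is shifting.
2. $((u,v),(v,v))\in\mathrm{Cg}((u,u),(v,u))$ in $F\times F$.
3. $(u,v)\in E(u,v)$.
4. $(a,b)\in E(a,b)$ for all $B\in\mathcal K$ and all $a,b\in B$.

*Proof.* Condition 2 is an instance of condition 1. Lemma 3 gives $2\Rightarrow3$, and the homomorphisms (1) give $3\Rightarrow4$.

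Assume 4. Let $(a,c)\mathrel\theta(b,c)$ in $A^k\times A^m$, and let $d\in A^m$. For a transitive term $t$, choose $\bar g$ with $t(c,\bar g)=d$. Applying $t$ with parameters $(e_j,g_j)$ gives
$$(t(a,\bar e),d)\mathrel\theta(t(b,\bar e),d)$$
for every $\bar e$. Hence $(x,d)\mathrel\theta(y,d)$ for all $(x,y)\in E(a,b)$, and in particular for $(a,b)$. ∎

**Corollary 5.** If $A$ has a cube term or lies in a congruence modular variety, then $A$ is shifting and has a Taylor term.

*Proof.* A cube term $t$ is a Taylor term. Its $j$th identity shows that it is transitive when $x_j$ is the distinguished variable. Consecutive elements of the sequence
$$a=t(a,\dots,a),\quad t(b,a,\dots,a),\quad\dots,\quad t(b,\dots,b)=b$$
are therefore $E(a,b)$-related, and Lemma 4 applies. In the modular case, apply (F6) with $\alpha,\beta$ the two projection kernels. ∎

The next lemma gives the property that Gumm [Gu] calls factor permutability.

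**Lemma 6.** Let $A$ be shifting, let $B,C\in\mathcal K$, and let $\theta$ be a congruence of $B\times C$. If $(a,c)\mathrel\theta(b,d)$, then for every $c'\in C$ there is $d'\in C$ with $(a,c')\mathrel\theta(b,d')$.

*Proof.* For $x,y\in B$, write $x\sim y$ if $\{x\}\times C$ and $\{y\}\times C$ meet the same $\theta$-classes. This is an equivalence relation. For a transitive term $t$ we have
$$\big(t(a,\bar e),t(c,\bar g)\big)\mathrel\theta\big(t(b,\bar e),t(d,\bar g)\big).$$
As $\bar g$ varies, each of $t(c,\bar g)$ and $t(d,\bar g)$ takes every value in $C$. Thus $t(a,\bar e)\sim t(b,\bar e)$. So $\sim$ contains $E(a,b)$, and Lemma 4 gives $a\sim b$. ∎

## 3. Congruences of powers of a shifting algebra

We show that, after a product congruence is factored out, every congruence is the orbit partition of a group.

Let $D$ be a finite algebra. Call a set $\Sigma$ of permutations of $D$ *compatible* if, for each basic operation $\omega$, each argument position $j$ and each $\gamma\in\Sigma$, there is $\gamma'\in\Sigma$ such that
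$$\omega(x_1,\dots,\gamma x_j,\dots,x_r)=\gamma'\,\omega(x_1,\dots,x_r)\quad\text{for all }\bar x\in D^r.$$
A union of compatible sets is compatible. So is the set of all finite products of members of a compatible set, including the empty product. Hence there is a largest compatible set $\Gamma(D)$, and it is a group. For example, if $D$ is a group, then $\Gamma(D)$ consists of the translations by central elements.

By changing one argument at a time and using induction on terms, we obtain the following. For every term $t$ and all $\gamma_1,\dots,\gamma_r\in\Gamma(D)$, there is $\gamma'\in\Gamma(D)$ with
$$t(\gamma_1x_1,\dots,\gamma_rx_r)=\gamma'\,t(x_1,\dots,x_r)\quad\text{for all }\bar x\in D^r.\tag{2}$$

**Lemma 7.** Let $A$ be shifting, let $D\in\mathcal K$, and put $\Gamma=\Gamma(D)$.

(a) $\Gamma$ acts freely on $D$.

(b) If $A$ has a Taylor term, then $\Gamma$ is abelian.

(c) If $\Gamma$ is nonabelian, then $|\Gamma|\le|D|/2$.

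*Proof.* (a) Suppose $\gamma c=c$. For a transitive term $t$, use (2) to write $t(\gamma x,\bar z)=\gamma't(x,\bar z)$. Taking $x=c$ shows that $\gamma'$ fixes every $t(c,\bar z)$, so $\gamma'=1$. Thus $E(a,\gamma a)$ is the equality relation for every $a$. Lemma 4 gives $\gamma a=a$.

It follows that $\gamma'$ in (2) is unique. Denote it by $\hat t(\gamma_1,\dots,\gamma_r)$. Applying (2) twice shows that $\hat t:\Gamma^r\to\Gamma$ is a group homomorphism. Let $\varepsilon_j:\Gamma\to\Gamma$ be its restriction to the $j$th factor, and let $H_j$ be the image of $\varepsilon_j$. Then $H_i$ and $H_j$ commute elementwise for $i\ne j$.

(b) We use Taylor's argument for homotopy groups [Ta]. Let $t$ be a Taylor term. Idempotence gives $\gamma=\prod_j\varepsilon_j(\gamma)$, so the $H_j$ generate $\Gamma$. Substitute $\gamma x$ for $x$ in the $j$th Taylor identity. By freeness,
$$\prod_{i:\,p_i=x}\varepsilon_i(\gamma)=\prod_{i:\,p'_i=x}\varepsilon_i(\gamma).$$
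The factor $\varepsilon_j(\gamma)$ occurs only on the left. Hence $H_j\subseteq\prod_{i\ne j}H_i$, and this product centralizes $H_j$. So every $H_j$ is abelian, and therefore $\Gamma$ is abelian.

(c) By freeness, $|\Gamma|>|D|/2$ implies that $\Gamma$ has a single orbit. Assume this, and let $t(x_1,\dots,x_r)$ be a transitive term with distinguished variable $x_1$. For $a\in D$,
$$D=\{t(a,\bar z):\bar z\in D^{r-1}\}=H_2\cdots H_r\;t(a,\dots,a).$$
Thus $H_2\cdots H_r=\Gamma$, so $H_1$ lies in the centre $Z(\Gamma)$. Consequently each generating pair $(t(a,\bar e),t(\gamma a,\bar e))$ of $E(a,\gamma a)$ lies in one $Z(\Gamma)$-orbit. Lemma 4 gives $\gamma a\in Z(\Gamma)a$, and freeness gives $\gamma\in Z(\Gamma)$. So $\Gamma$ is abelian. ∎

Let $A$ be shifting and let $\theta$ be a congruence of $A^n$. Fix $o\in A^n$, and write $o[i\mapsto a]$ for $o$ with its $i$th entry replaced by $a$. Define
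$$\alpha_i=\{(a,b)\in A^2: o[i\mapsto a]\mathrel\theta o[i\mapsto b]\}.$$
By shifting, this equivalence relation does not depend on $o$. Applying an operation $\omega$ to witnessing pairs gives a witnessing pair based at $\omega(o,\dots,o)$. So $\alpha_i$ is a congruence of $A$.

Changing one coordinate at a time shows that $\alpha_1\times\dots\times\alpha_n\subseteq\theta$. Put $D_i=A/\alpha_i$ and $D=\prod_iD_i$, with quotient map $\pi:A^n\to D$. Then $\theta$ is the preimage of a congruence $\bar\theta$ of $D$. Since $\alpha_i$ does not depend on $o$,
$$\text{no pair in }\bar\theta\text{ differs in exactly one coordinate.}\tag{3}$$

**Theorem 8.** There is a unique subgroup $L\le\Gamma(D_1)\times\dots\times\Gamma(D_n)$ whose orbits on $D$ are the classes of $\bar\theta$.

*Proof.* Fix $i$ and write $D=B\times D_i$, where $B=\prod_{j\ne i}D_j$. Let $(a,b)$ belong to the projection of $\bar\theta$ to $B^2$. For every $x\in D_i$, Lemma 6 gives $y$ with $(a,x)\mathrel{\bar\theta}(b,y)$, and (3) makes $y$ unique. Write $y=\tau_{ab}(x)$. The map $\tau_{ab}$ is a permutation, with inverse $\tau_{ba}$.

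Apply a basic operation $\omega$, using the related pair $(a,x_j)$, $(b,\tau_{ab}x_j)$ in position $j$ and the element $(a,x_k)$ in each other position $k$. This gives
$$\omega(x_1,\dots,\tau_{ab}x_j,\dots,x_r)=\tau_{a'b'}\,\omega(x_1,\dots,x_r),$$
where $a'=\omega(a,\dots,a)$ and $b'=\omega(a,\dots,b,\dots,a)$ do not depend on $\bar x$. So the permutations $\tau_{ab}$ form a compatible set, and they lie in $\Gamma(D_i)$.

Now let $x\mathrel{\bar\theta}y$ in $D$. By the preceding paragraph and freeness, $y=\gamma x$ for a unique $\gamma\in\prod_i\Gamma(D_i)$. Its $i$th entry is $\tau_{ab}$, where $a,b$ are obtained from $x,y$ by deleting coordinate $i$. Therefore $x'\mathrel{\bar\theta}\gamma x'$ whenever $x'$ differs from $x$ only in coordinate $i$.

The unique group element associated with the new pair $(x',\gamma x')$ is again $\gamma$. We may therefore repeat the argument in other coordinates, and conclude that $z\mathrel{\bar\theta}\gamma z$ for all $z\in D$. Thus the subgroup
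$$L=\{\gamma: z\mathrel{\bar\theta}\gamma z\text{ for all }z\in D\}$$
has the required orbits. Uniqueness follows from freeness. ∎

**Determining the type.** Condition 2 of Lemma 4 tests for shifting. A shifting algebra has type I if and only if
$$((u,u),(v,u))\in\mathrm{Cg}((u,u),(v,v))\quad\text{in }F\times F.\tag{4}$$
Indeed, (4) holds if the congruence on its right is a product congruence.

Conversely, assume (4) and let $(a,c)\mathrel\theta(b,d)$ in $A\times A^{n-1}$. Pull $\theta$ back along the product of the homomorphisms (1) for $(a,b)$ and $(c,d)$. Then (4) gives $(a,c)\mathrel\theta(b,c)$, so $(a,b)\in\alpha_1$. The same holds in every coordinate. Hence $\theta=\prod_i\alpha_i$.

## 4. Algorithms

The bound $2^{O(n)}$ always holds, by querying every point.

### 4.1 Reduction to one hidden subgroup problem

Let $A$ be shifting. Querying the $O(n)$ points $o[i\mapsto a]$ determines every $\alpha_i$. In type I this determines $\theta$, in deterministic polynomial time.

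In general, put $\Gamma=\prod_i\Gamma(D_i)$. Its factors come from a fixed finite list and have order at most $q$. Choose coordinatewise representatives $\sigma:D\to A^n$, and define
$$h(\gamma)=f\big(\sigma(\gamma^{-1}\pi o)\big)\qquad(\gamma\in\Gamma).$$
By Theorem 8 and freeness,
$$h(\gamma)=h(\delta)\iff\delta^{-1}\in L\gamma^{-1}\iff\gamma L=\delta L.$$
So $h$ hides $L$, and a query to $h$ costs one query to $f$.

Given generators of $L$, output the following pairs:

- $(o[i\mapsto a],\,o[i\mapsto b])$, for each $i$ and each $(a,b)\in\alpha_i$;
- $(o,\,\sigma(\gamma\pi o))$, for each generator $\gamma$.

They generate a congruence $\theta'\subseteq\theta$ with the same $\alpha_i$. By freeness, the group that Theorem 8 assigns to $\theta'$ contains every generator of $L$. Hence $\theta'=\theta$.

This reduction has three consequences.

- By (F3), $Q(n)=O(n)$ for every shifting algebra.
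- If $A$ has a Taylor term, then $\Gamma$ is abelian by Lemma 7(b). So (F2) and Corollary 5 prove **Theorem 2(b)**.
- If $q<120$, then each $\Gamma(D_i)$ is abelian or has order less than 60, by Lemma 7(c). In both cases it is solvable. Thus $\Gamma$ is solvable with bounded exponent and bounded derived length, and (F4) proves **Theorem 2(c)**.

### 4.2 Logarithmically many queries in type I

One query prepares $q^{-n/2}\sum_x|x\rangle|f(x)\rangle$. The reduced density matrix of the $i$th coordinate is
$$\frac1q\sum_{(a,b)\in\alpha_i}|a\rangle\langle b|.$$
For $a\ne b$, projection onto $(|a\rangle-|b\rangle)/\sqrt2$ succeeds with probability $0$ if $(a,b)\in\alpha_i$, and with probability $1/q$ otherwise.

Perform this measurement on all coordinates simultaneously, and repeat $O(\log n)$ times for each pair $a\ne b$. By a union bound, this determines all the $\alpha_i$ with probability at least $2/3$.

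### 4.3 A subexponential algorithm

The next proposition, together with Section 4.1, completes **Theorem 2(a)**. It extends the running time of [AMR] to arbitrary hidden subgroups. The proof applies the orbit superposition method of [FIMSS] to blocks of coordinates, using exhaustive search inside each block.

**Proposition 9.** Fix $q$. The HSP in $G=G_1\times\dots\times G_n$, where $|G_i|\le q$, can be solved in quantum time $2^{O(\sqrt{n\log n})}$.

*Proof.* Let $h$ hide $L$. Put $b=\lceil\sqrt{n\log n}\rceil$ and $s=\lceil n/b\rceil$. Group the factors to write $G=K_1\times\dots\times K_s$ with $|K_j|\le q^b$. Each $K_j$ is normal, so $L_j=LK_1\cdots K_j$ is a subgroup. Put $L_0=L$.

Let $U_g|x\rangle|y\rangle=|xg^{-1}\rangle|y\rangle$, and let this representation act diagonally on tensor powers. We construct unit vectors $\phi_j$ satisfying
$$\langle\phi_j,U_g\phi_j\rangle=\begin{cases}1&g\in L_j,\\0&g\notin L_j.\end{cases}\tag{5}$$
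Given $n$ copies of $\phi_j$, Hadamard tests decide whether a given $g$ lies in $L_j$ with error at most $2^{-n}$. The vector $\phi_0=|G|^{-1/2}\sum_x|x\rangle|h(x)\rangle$ satisfies (5) and costs one query.

*Definition of $\phi_j$.* Suppose we can prepare $\phi=\phi_{j-1}$. Find $K_j\cap L_{j-1}$, once and for all, by testing every element of $K_j$. Choose a set $S$ of representatives for its left cosets in $K_j$. Then $S$ also represents the left cosets of $L_{j-1}$ in $L_j$. Define
$$\phi_j=|S|^{-1/2}\sum_{r\in S}(U_r\phi)^{\otimes n}.$$
By (5), $U_g\phi$ depends only on $gL_{j-1}$, and different cosets give orthogonal vectors. So $U_g\phi_j$ is the corresponding sum over the cosets contained in $gL_j$. This proves (5) for $\phi_j$.

*Preparation of $\phi_j$.* From $2n$ copies of $\phi$, prepare
$$|S|^{-1/2}\sum_{r\in S}|r\rangle\otimes\xi_r,\qquad \xi_r=(U_r\phi)^{\otimes n}\otimes\phi^{\otimes n}.$$
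We must erase $r$. For $r'\in S$, define a projector $\Pi_{r'}$ as follows. Apply $U_{r'}$ to each of the last $n$ registers, project registers $k$ and $n+k$ onto their symmetric subspace for every $k\le n$, and undo $U_{r'}$. Then
$$\Pi_r\xi_r=\xi_r,\qquad\|\Pi_{r'}\xi_r\|=2^{-n/2}\quad(r'\ne r).$$

For each $r'\in S$ in turn, XOR the name of $r'$ into the index register, controlled on $\Pi_{r'}$. This is implemented by computing and uncomputing swap tests. On the $r$th summand, step $r'=r$ erases the index, and each other step contributes error at most $2\cdot2^{-n/2}$. The result is therefore within $2|S|^{3/2}2^{-n/2}$ of $|0\rangle\otimes\phi_j\otimes\phi^{\otimes n}$.

*Recovery of $L$.* For each $j$, choose $O(b)$ generators of $K_j\cap L_{j-1}$. Start with one such generator $g$. Whenever $g\in L_i=L_{i-1}K_i$ with $i\ge1$, exhaustive search finds $k\in K_i$ with $gk\in L_{i-1}$. Replace $g$ by $gk$, successively for $i=j-1,\dots,1$. This produces an element of $L\cap K_1\cdots K_j$ whose $K_j$-component is the chosen generator.

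The projection of $L\cap K_1\cdots K_j$ to $K_j$ is exactly $K_j\cap L_{j-1}$. By induction on $j$, the elements found for the first $j$ blocks generate $L\cap K_1\cdots K_j$. Together they generate $L$.

*Cost.* One copy of $\phi_j$ uses $(2n)^j\le2^{O(\sqrt{n\log n})}$ copies of $\phi_0$. Each preparation step costs $2^{O(b)}$ times a polynomial in the number of qubits. There are $2^{O(b)}$ membership tests. The total time is thus $2^{O(\sqrt{n\log n})}$. Each preparation step and each test has error $2^{-\Omega(n)}$, so the total error is $o(1)$. ∎

### 4.4 Proof of Theorem 2(d)

Given $G$, let $K=G\times\mathbb Z_2$, with projection $\epsilon:K\to\mathbb Z_2$. Choose $r$ and a surjective function $\lambda:\mathbb Z_2^r\to K$. Let $A_G$ be the set $K$ with the single operation
$$t(x,z_1,\dots,z_r)=\lambda(\epsilon z_1,\dots,\epsilon z_r)\,x.$$
This term is transitive, and $t(x,\bar e)=x$ for a suitable fixed tuple $\bar e$. So $A_G$ is shifting, by Lemma 4.

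For $H\le G^n\le K^n$, let $\theta_H$ be the partition of $K^n$ into left cosets of $H$. It is invariant under left multiplication, and related elements have the same coordinatewise image under $\epsilon$. Hence $\theta_H$ is a congruence of $A_G^n$.

If $h$ hides $H$ in $G^n$, then $f(g,w)=(h(g),w)$ has kernel $\theta_H$. Suppose that pairs $(x_j,y_j)$ generate $\theta_H$, and put $H'=\langle x_j^{-1}y_j\rangle\le H$. The congruence $\theta_{H'}$ contains all these pairs, so $H'=H$. This is the required reduction.

Conversely, let $A$ be shifting and take $G=\prod_\alpha\Gamma(A/\alpha)$, where $\alpha$ ranges over the congruences of $A$. The group $\Gamma$ of Section 4.1 is a coordinate projection of $G^n$. Compose its hiding function with this projection, solve the HSP in $G^n$, and project the resulting generators. ∎

## 5. Lower bounds

### 5.1 Type III

Suppose $A$ is not shifting, so that $(u,v)\notin E(u,v)$. Write $A^n=F\times A^m$, where $m=n-q^2$.

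Two uniformly random elements of $A^m$ fail to be independent with probability at most $q^2(1-q^{-2})^m$. By a union bound, there is a set $Z\subseteq A^m$ of $2^{\Omega(n)}$ pairwise independent vectors.

For $Y\subseteq Z$, put $\Theta_Y=\bigvee_{c\in Y}\Theta_c$. If $c\in Z\setminus Y$, Lemma 3 gives $\Theta_Y[c]\subseteq E(u,v)$. Hence, for $c\in Z$,
$$(u,v)\in\Theta_Y[c]\iff c\in Y.$$
In particular, $\Theta_{Z\setminus\{c\}}\ne\Theta_Z$ for every $c\in Z$.

Fix $d\in A^m$. The fibre $\Theta_Z[d]$ is the join of the equivalence relations $\Theta_c[d]$ on $F$. Chains of equivalence relations on $F$ have at most $|F|$ members, so at most $|F|$ of these relations already give the join. Therefore
$$\Theta_{Z\setminus\{c\}}[d]\ne\Theta_Z[d]\quad\text{for at most }|F|\text{ elements }c\in Z.\tag{6}$$

Order $A^n$, and label each point by the least element of its class. Let $f$ and $f_c$ be the resulting oracles for $\Theta_Z$ and $\Theta_{Z\setminus\{c\}}$, and let $S_c$ be the set where they differ. By (6), each point lies in at most $|F|$ of the sets $S_c$.

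Run a $T$-query quantum algorithm on $f$. In the notation of (F5), some $c$ satisfies $w(S_c)\le T|F|/|Z|$. To distinguish $f$ from $f_c$ with error $1/3$, the final states must be at distance at least $1/3$. Thus
$$2T\sqrt{|F|/|Z|}\ge\tfrac13,$$
and $T=2^{\Omega(n)}$. This bound applies to deciding whether $\theta=\Theta_Z$.

### 5.2 Hard families for types I and II

In each case we construct a homomorphic image $X$ of $A^n$ with $|X|^2\le2^\ell$, and congruences $\psi_1,\dots,\psi_M$ of $X$ with the following property.

> **(∗)** No $\psi_i$ is the equality relation, all classes have size at most a constant $\kappa$, and any two distinct points are related by at most one $\psi_i$.

An oracle on $X$ pulls back to an oracle on $A^n$, so lower bounds on $X$ apply to $\mathrm{HKP}(A^n)$.

**Type I.** Take $M=\lfloor n/2\rfloor$ and $X=A^M$. Let $\psi_i$ relate the tuples that agree outside coordinate $i$. Then (∗) holds with $\kappa=q$.

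**Type II.** Fix a congruence of some $A^k$ that is not a product congruence. Section 3 gives a congruence $\bar\theta$ of $D=D_1\times\dots\times D_k$ that satisfies (3) and is not equality. Put $m=\lfloor n/(2k)\rfloor$ and $X=D^m$. View the elements of $X$ as $m\times k$ arrays.

For nonempty $I\subseteq[m]$, let $x\mathrel{\psi_I}y$ mean that $x,y$ agree in every row outside $I$ and that
$$(x_{j_1,1},\dots,x_{j_k,k})\mathrel{\bar\theta}(y_{j_1,1},\dots,y_{j_k,k})\quad\text{for all }j_1,\dots,j_k\in I.$$
This is an intersection of preimages of congruences under homomorphisms, so it is a congruence. It is not equality: take distinct $a\mathrel{\bar\theta}b$, and fill all rows in $I$ with $a$ in $x$ and with $b$ in $y$.

Suppose $x\mathrel{\psi_I}y$ and the arrays agree in some row $j\in I$. Given $j'\in I$ and $i\in[k]$, choose $j_i=j'$ and all other indices equal to $j$. Then (3) forces $x_{j',i}=y_{j',i}$. So $x=y$.

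Consequently, distinct $\psi_I$-related arrays differ in exactly the rows in $I$. Also, a member of a given $\psi_I$-class is determined by any one of its rows in $I$. So (∗) holds with $M=2^m-1$ and $\kappa=|D|$.

### 5.3 Randomized lower bounds

We use Simon's collision argument [Si]. Label the classes by a uniformly random injection. Equivalently, order the labels at random and issue the next unused label whenever a new class is queried.

Fix this order and the algorithm's coins. The run on the equality relation queries a set $S\subseteq X$ of at most $T$ points. The run on $\psi_i$ is identical unless $\psi_i$ relates two distinct points of $S$. For each $i$, a correct algorithm must give different outputs in these two runs with probability at least $1/3$. By averaging, some such set $S$ contains distinct related points for at least $M/3$ of the $\psi_i$.

In type II, (∗) now gives $\binom T2\ge M/3$. Hence $R(n)=2^{\Omega(n)}$.

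In type I, choose one related pair in $S$ for each of these indices $i$. The chosen edges form a forest, because a cycle cannot change a coordinate exactly once. Thus $T-1\ge M/3$, and $R(n)=\Omega(n)$.

### 5.4 Quantum lower bounds

The following lemma needs no group structure. Its proof uses Zhandry's Fourier purification of a random oracle [Zh].

**Lemma 10.** Let $\psi_1,\dots,\psi_M$ be equivalence relations on a set $X$ satisfying (∗), and let $|X|^2\le2^\ell$. Suppose a $T$-query quantum algorithm outputs $i$ with probability at least $2/3$ on every $f:X\to\mathbb F_2^\ell$ with kernel $\psi_i$. Then
$$\kappa^T(1+2T^2)^2\ge M/3.$$

*Proof.* Let $p_i$ be the probability of output $i$ when the classes of $\psi_i$ receive independent uniform labels. The labels are distinct with probability at least $1/2$, so $p_i\ge1/3$.

*Purification.* Conjugating by Hadamard gates turns a query into $|x,y\rangle\mapsto(-1)^{y\cdot f(x)}|x,y\rangle$. Keep the random labels in uniform superposition in an additional register, and Fourier transform that register. Its basis states are then functions $h:X/\psi_i\to\mathbb F_2^\ell$. It starts in the state $h=0$, and a query acts as
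$$O_i|x,y,h\rangle=|x,y,h+y\,\mathbf 1_{[x]}\rangle.$$

Let $O$ be the corresponding unitary for the equality relation, with additional register indexed by functions $h:X\to\mathbb F_2^\ell$. Run the algorithm with $O$. Let $v_s$ be the state after $s$ queries and the unitary that follows them. Only functions with $|\operatorname{supp}h|\le s$ occur in $v_s$.

Define a linear map on the additional register by
$$W_i|h\rangle=|h_i\rangle,\qquad h_i(C)=\sum_{x\in C}h(x)\quad(C\in X/\psi_i).$$
Then $W_iO=O_iW_i$, and $W_i$ commutes with the algorithm's own operations. So the final state of the run with $O_i$ is $W_iv_T$. If $P_i$ projects onto output $i$, then $p_i=\|P_iW_iv_T\|^2$.

*Collisions.* Let $B_i$ project onto those $h$ whose support contains two distinct $\psi_i$-related points. Put $J_i=1-B_i$ and $b_{i,s}=\|B_iv_s\|$. By (∗), a support of size at most $T$ has such a collision for at most $\binom T2$ indices. Hence
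$$\sum_i b_{i,s}^2\le T^2\qquad(s\le T).\tag{7}$$
On collision-free functions with support of size at most $T$, the map $h\mapsto h_i$ is at most $\kappa^T$-to-one. Thus, for every vector $w$ involving only supports of size at most $T$,
$$\|W_iJ_iw\|\le\kappa^{T/2}\|w\|.\tag{8}$$

*The contribution of collisions.* Put $e_{i,s}=\|W_iB_iv_s\|$. For $s\ge1$ we have $e_{i,s}=\|W_iB_iOv_{s-1}\|$ and $b_{i,s}=\|B_iOv_{s-1}\|$. Use the identity
$$B_iO=OB_i+B_iOJ_i-J_iOB_i,$$
and bound its three terms.

- Since $O_i$ is unitary, $\|W_iOB_iv_{s-1}\|=e_{i,s-1}$.
- Since $O$ permutes basis vectors, $O^{-1}B_iO$ is diagonal. It therefore commutes with $J_i$ and preserves the support bound. By (8),
$$\|W_iB_iOJ_iv_{s-1}\|=\|O_iW_iJ_i(O^{-1}B_iO)v_{s-1}\|\le\kappa^{T/2}b_{i,s}.$$
- Also by (8), $\|W_iJ_iOB_iv_{s-1}\|\le\kappa^{T/2}b_{i,s-1}$.

As $e_{i,0}=b_{i,0}=0$, it follows that $e_{i,T}\le2\kappa^{T/2}\sum_{s=1}^Tb_{i,s}$.

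*Conclusion.* Splitting $v_T=J_iv_T+B_iv_T$ gives
$$\sqrt{p_i}\le\|W_iJ_iP_iv_T\|+e_{i,T}\le\kappa^{T/2}\Big(\|P_iv_T\|+2\sum_{s=1}^Tb_{i,s}\Big).$$
Take the Euclidean norm over $i$. Using (7) and $\sum_i\|P_iv_T\|^2\le1$, we obtain
$$\sqrt{M/3}\le\Big(\sum_ip_i\Big)^{1/2}\le\kappa^{T/2}(1+2T^2).\qquad∎$$

Lemma 10 gives $Q(n)=\Omega(\log M)$ for the families of Section 5.2. This is $\Omega(\log n)$ in type I and $\Omega(n)$ in type II. These bounds and those of Sections 5.1 and 5.3 match the upper bounds of Section 4. With the type test of Section 3, this completes the proof of **Theorem 1**. ∎
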